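\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Steps and peaks of the exact Kohn--Sham potential]
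{Steps and peaks of the exact Kohn--Sham potential for dissociating two-electron molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the Schr\"odinger equation the exact Kohn--Sham potential of a three-dimensional
two-electron Coulomb molecule which dissociates into two one-electron fragments. We show that,
uniformly in space, its Hartree--exchange--correlation part approaches the sum of a hyperbolic tangent
step and a squared hyperbolic secant peak. The step encloses an Apollonius ball around the more
strongly binding fragment, and its height is the difference of the two ionization energies. For two
electrons this proves predictions of density functional theory which date from the 1980s. Next, by a
first entrance time analysis, we locate the step up to a vanishing error, away from one exceptional
point. It follows that the universal formula proposed by Helbig, Tokatly and Rubio is correct for the
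hydrogen molecule and, away from that point, for neutral fragments, but that it fails in general for
charged fragments, where we find an explicit correction. We also obtain the profile through which the
derivative discontinuity forms when the electron number exceeds one.

\medskip
\noindent
2020 {\it MS Classification}: Primary 81V55, 35J10; Secondary 47D08, 35B40
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we determine how the exact Kohn--Sham potential behaves when a two-electron bond is
broken. This potential involves second logarithmic derivatives of the electron density, and its most
important features arise in regions where the density is exponentially small. We reach these regions
through pointwise estimates on the interacting ground state which are uniform in the length of the
bond.

Density functional theory \cite{HK,KS,L83} replaces a system of interacting electrons by
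non-interacting ones which have the same density and move in an effective potential. Bond breaking is
among the best known failures of its common approximations, and the form of the exact potential in this
regime has been studied for four decades. Perdew \cite{P85} and Almbladh and von Barth \cite{AvB}
argued that a step must develop between two distant fragments, with height equal to the difference of
their ionization energies. A closely related prediction is the jump of the potential at integer
electron numbers \cite{PPLB,SP}. Buijse, Baerends and Snijders \cite{BBS} found numerically that there
is also a peak in the middle of the bond. Later work addressed the origin of these structures
\cite{GB,TMM}, the return of the step to zero and a second peak accompanying it \cite{HRG,HKSG,GNBG},
and their accurate computation \cite{ROS}; for a recent survey see \cite{SGA}. Helbig, Tokatly and
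Rubio \cite{HTR} proposed an explicit universal formula for the whole potential of any two-electron
system dissociating into one-electron fragments.

These results rest on numerical data, on one-dimensional models, or on replacing the true density by
that of a Heitler--London wave function or by the sum of the fragment densities. The last replacement
is accurate in $L^1$, but such an estimate says nothing about the potential, for which one needs small
\emph{relative} errors in the tails, together with two derivatives. On the mathematical side, the
dissociation energies are well understood \cite{MS}, dissociation has been analysed for approximate
functionals \cite{BG}, and much is known on the decay at infinity of a fixed ground state
\cite{HH,LS,CS,AHHM,Ag,HJL}. To our knowledge, however, neither the step nor the peak has been derived
rigorously for any three-dimensional Coulomb system, including the hydrogen molecule.

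We give such a derivation for the operator
\begin{equation}\label{ham}
H=-\tfrac12\Delta_x-\tfrac12\Delta_y+V(x)+V(y)+\frac1{|x-y|},\qquad V(x)=V_A(x-a)+V_B(x-b),
\end{equation}
on $L^2(\R^6)$, as $R=|a-b|\to\infty$. Each fragment is a finite cluster of nuclei, to which a smooth
local pseudopotential may be added. The fragments have charges $Z_J$, one-electron ground states
$\varphi_J$ and ionization energies $I_J=\kappa_J^2/2$, $J=A,B$, with $I_A\le I_B$. If $\rho$ is the
ground state density of $H$, then the exact Kohn--Sham potential is $V+v$, where
\begin{equation}\label{defv}
v=\frac{\Delta\sqrt\rho}{2\sqrt\rho}-V-(E_1-E)
\end{equation}
is the Hartree--exchange--correlation potential and $E_1-E$ is the ionization energy of the molecule.
We treat two electrons only. For more electrons even the existence of the potential is a problem, see
the recently announced three-electron counterexample \cite{OAI}.

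Our approach starts from the observation that $v(x)$ is an average of $x$-derivatives of $\log\psi$,
where $\psi$ is the ground state, over the position of the second electron. Exponential bounds
determine $\log\psi$ only up to an error $o(R)$. However, away from the singularities $\log\psi$ is
convex in $x$ up to $O(1/R)$, and this allows us to differentiate the crude bounds. What remains
unknown is a single number at each point, namely the ratio of the amplitudes with which an electron
arrives there from the two fragments. We compute it by stopping a Feynman--Kac martingale when the
electrons return to their nuclei.

Write
\[
p_A(x)=\kappa_A\frac{x-a}{|x-a|},\qquad p_B(x)=\kappa_B\frac{x-b}{|x-b|},\qquad
s(x)=\kappa_A|x-a|-\kappa_B|x-b|,
\]
and for a real function $\sigma$ on $\R^3$ define
\begin{equation}\label{profile}
\Pi[\sigma]=\frac{I_B-I_A}{2}\,(1+\tanh\sigma)+\frac{|p_A-p_B|^2}{8\cosh^2\sigma}.
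\end{equation}
Assuming that the molecule dissociates with one electron on each fragment (Assumption \ref{ass}), we
obtain the following results.

\begin{trivlist}
\item[\,(1)] \emph{Shape of the potential.}
In Theorem \ref{shape} we prove that $\|v-\Pi[\sigma^*]\|_{L^\infty(\R^3)}\to0$, where $\sigma^*$ is
the logarithm of the ratio of amplitudes mentioned above.

\item[\,(2)] \emph{Position of the step.}
In Theorem \ref{position} we show that $\sigma^*$ can be replaced by the explicit function
\begin{equation}\label{sigma}
\sigma=\sigma^0+\Theta_B-\Theta_A,\qquad \sigma^0(x)=\log\frac{\varphi_B(x-b)}{\varphi_A(x-a)},
\end{equation}
where, with integration over line segments with respect to arc length,
\[
\Theta_A(x)=\frac{Z_B-1}{\kappa_A}\int_{[a,x]}\Big(\frac1{1+|z-b|}-\frac1R\Big)|dz|,\qquad
\Theta_B(x)=\frac{Z_A-1}{\kappa_B}\int_{[b,x]}\Big(\frac1{1+|z-a|}-\frac1R\Big)|dz|.
\]
If $I_A=I_B$, this holds uniformly on $\R^3$. If $I_A<I_B$, we exclude a ball of radius $\eps R$
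around the point of the sphere $\{s=0\}$ which lies on the axis behind $b$. In that ball we locate the
step only up to $o(R)$. The resulting picture is as follows (Corollaries
\ref{plateau}--\ref{hydrogen}).
\begin{enumerate}
\item[(i)] \emph{Away from the interface.} The potential tends to $I_B-I_A$ inside the Apollonius ball
$\{s>0\}$, and to zero outside.
\item[(ii)] \emph{At the interface.} The transition carries a peak, and $\sup v\to\max\{I_A,I_B\}$.
For the hydrogen molecule the mid-bond value tends to $1/2$.
\item[(iii)] \emph{Limits of universality.} The formula of \cite{HTR} amounts to $\Pi[\sigma^0]$.
Outside the excluded ball it is asymptotically exact if and only if $Z_A=Z_B=1$ or
$(I_A,Z_A)=(I_B,Z_B)$. In all other cases it makes an error of order one, however large $R$ is.
\end{enumerate}

\item[\,(3)] \emph{Derivative discontinuity.}
In Theorem \ref{jump} we consider a fixed molecule with $1+\eta$ electrons. We show that as
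$\eta\downarrow0$ its potential approaches, uniformly on $\R^3$, a profile of the same type, with a
plateau whose radius is of order $\log(1/\eta)$.
\end{trivlist}

Section 2 introduces the operators and the tools for handling logarithmic derivatives. Section 3
contains the uniform bounds on the ground state, and Section 4 the entrance time analysis. In Section 5
we combine them to prove the results on the Kohn--Sham potential.

\section{Preliminaries}
\subsection{The fragments and the molecular Hamiltonian}
We call a potential \emph{admissible} if it has the form
\[
U(x)=-\sum_{k=1}^K\frac{z_k}{|x-q_k|}+U_0(x),\qquad
|\partial^\beta U_0(x)|\le C(1+|x|)^{-1-|\beta|},\quad |\beta|\le2,
\]
with $z_k\ge0$ and $U_0\in C^2(\R^3)$, and if its charge $Z=-\lim_{|x|\to\infty}|x|U(x)$ exists. The
points $q_k$ are the nuclei. Fix admissible potentials $V_A,V_B$ with charges $Z_A,Z_B$, and let
$h_J=-\frac12\Delta+V_J$. Denote by $\Sigma_J$ the bottom of the spectrum of
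$h_J\otimes1+1\otimes h_J+|x-y|^{-1}$ on $L^2(\R^6)$.

\begin{assumption}\label{ass}
We have $\inf\Spec h_J=-I_J$ with $0<I_A\le I_B$, and
$\min\{\Sigma_A,\Sigma_B\}>E_\infty:=-I_A-I_B$.
\end{assumption}

\begin{remark}\label{examples}
Since $-2I_J$ is an isolated simple eigenvalue of $h_J\otimes1+1\otimes h_J$ and the repulsion is
strictly positive, $\Sigma_J>-2I_J$. Thus the last condition is automatic when $I_A=I_B$, in particular
for the hydrogen molecule, and it persists under small changes of the fragments. An example with
protons only and $I_A<I_B$ is given by two ions ${\rm H}_2^+$ with suitable nearby bond lengths.
Indeed, $I_J$ and $\Sigma_J$ are continuous in the bond length, and $I_J$ is not constant.
\end{remark}

We take $a=0$ and $b=R\be$ with a fixed unit vector $\be$. Let $\varphi_J>0$ be the normalized ground
state of $h_J$, and write $\varphi_a=\varphi_A(\cdot-a)$, $\varphi_b=\varphi_B(\cdot-b)$ and
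$\Phi(x,y)=\varphi_a(x)\varphi_b(y)$. With $V$ and $H$ as in \eqref{ham}, put
\[
h=-\tfrac12\Delta+V,\qquad \cV(x,y)=V(x)+V(y)+|x-y|^{-1},\qquad E_1=\inf\Spec h,\qquad E=\inf\Spec H.
\]
Points of $\R^6$ are written $X=(x,y)$, and $\cB_r(X)$ is an open ball. Throughout, $R$ is large. The
constants $c,C>0$ may change from line to line and depend on the fragments, but never on $R$.

For large $L$ and $R\ge3L$ choose a smooth partition $\chi_A^2+\chi_B^2+\chi_0^2=1$ of $\R^3$ with
gradients bounded by $C/L$, where $\chi_A$ is supported in $\cB_L(a)$ and equals one on
$\cB_{L/2}(a)$, and likewise for $\chi_B$ and $b$. Put $I_0=0$ and
$\gamma_{JK}=I_A+I_B-I_J-I_K$ for $J,K\in\{A,B,0\}$, except that $\gamma_{JJ}=\Sigma_J-E_\infty$ for
$J=A,B$. Then $\gamma_{AB}=\gamma_{BA}=0$, while all other $\gamma_{JK}$ are at least some
$\gamma>0$. The IMS localization formula gives the form inequalities
\begin{equation}\label{IMS}
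h\ge-I_A\chi_A^2-I_B\chi_B^2-\frac CL,\qquad
H\ge E_\infty+Q-\frac CL,\qquad Q=\sum_{J,K}\gamma_{JK}\chi_J^2(x)\chi_K^2(y),
\end{equation}
where the repulsion has been dropped except in the terms $AA$ and $BB$. Taking $L=R/3$, and using
$\varphi_b$ and $\Phi$ as trial functions, we get
\begin{equation}\label{energies}
E_1=-I_B+O(1/R),\qquad E=E_\infty+O(1/R).
\end{equation}
Since $Q\ge\gamma$ outside a bounded set, $E$ lies below the essential spectrum by Persson's theorem.
Hence $H$ has a unique normalized ground state $\psi>0$, which belongs to $H^2(\R^6)$. By uniqueness
$\psi(x,y)=\psi(y,x)$, so $\psi$ is the spatial part of the singlet ground state. We write
$S=\log\psi$.

\subsection{Logarithmic derivatives of positive solutions}
The first estimate uses the factorization of the cusps introduced for this purpose in \cite{HHS}.

\begin{lemma}\label{lip}
We have $|\nabla S|\le C$ and $|\nabla\log\varphi_J|\le C$ almost everywhere.
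\end{lemma}
\begin{proof}
Let $\vartheta$ be smooth, with $\vartheta(r)=r$ for $r\le1$ and $\vartheta$ constant for $r\ge2$.
Summing over all nuclei of the molecule, put
\[
f(x,y)=\tfrac12\vartheta(|x-y|)-\sum_kz_k\big(\vartheta(|x-q_k|)+\vartheta(|y-q_k|)\big).
\]
Then $\nabla f$ and $\frac12\Delta f-\cV$ are bounded uniformly in $R$, and $g=e^{-f}\psi>0$ solves
\[
\tfrac12\Delta g+\nabla f\cdot\nabla g+\big(\tfrac12|\nabla f|^2+\tfrac12\Delta f-\cV+E\big)g=0.
\]
The interior $C^{1,\alpha}$ estimate and Harnack's inequality \cite[Ths. 8.32, 8.20]{GT} give
$|\nabla g|\le Cg$. The same argument applies to $\varphi_J$.
\end{proof}

In the next two lemmas $X=(x,y)\in\R^k$, with $x\in\R^3$ and $k\in\{3,6\}$, the variable $y$ being
absent if $k=3$. For $\ell\ge4$ we say that a function $u$ on $\R^k$ is \emph{$M$-regular at $X_0$ on
scale $\ell$} if it is $M$-Lipschitz and, in the sense of distributions on $\cB_{4\ell}(X_0)$,
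\[
\tfrac12\Delta u+\tfrac12|\nabla u|^2=U_1(x,y)+U_2(y),
\]
where $U_2\in L^1_{\rm loc}$, $U_1\in C^2$, $|\nabla_xU_1|\le M$ and $|D_x^2U_1|\le M\ell^{-2}$. The
following is a one-sided Hessian bound in the spirit of Li--Yau and Hamilton \cite{LY,Ha}. Its point is
that the singularities in $y$ play no role.

\begin{lemma}\label{convex}
If $u$ is $M$-regular at $X_0$ on scale $\ell$, then the $C^{1,1/2}$ norm of $\nabla_xu$ on
$\cB_{3\ell}(X_0)$ is bounded in terms of $M$, and
\[
D_x^2u\ge-\frac{48+8M}{\ell}\qquad\text{on }\cB_\ell(X_0).
\]
\end{lemma}
\begin{proof}
Let $\omega$ be a unit vector in the $x$-space, and write $u^t=(u(\cdot+t\omega)-u)/t$ for small $t$.
On $\cB_{4\ell-1}(X_0)$,
\[
\tfrac12\Delta u^t+\tfrac12\big(\nabla u+\nabla u(\cdot+t\omega)\big)\cdot\nabla u^t=U_1^t.
\]
For fixed $t$ this shows that $\Delta u^t$ is bounded, so $u^t\in W^{2,p}_{\rm loc}$ for every
$p<\infty$. The function $u^t$, the drift and the right-hand side are bounded by $M$. Hence the
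$W^{2,p}$ norms of $u^t$ on interior unit balls are bounded in terms of $M$ and $p$, see
\cite[Th. 9.11]{GT}. Letting $t\to0$ we obtain the same bound for $g=\partial_\omega u$, which proves
the first claim by Sobolev embedding. We also obtain $\cL g=\partial_\omega U_1$, where
$\cL=\frac12\Delta+\nabla u\cdot\nabla$.

Next, $\cL g^t=(\partial_\omega U_1)^t-\nabla u^t\cdot\nabla g(\cdot+t\omega)$, and the right-hand side
is bounded uniformly in $t$. Thus $z=-\partial_\omega^2u$ belongs to
$W^{2,p}_{\rm loc}(\cB_{3\ell}(X_0))$ and
\[
\cL z=|\nabla g|^2-\partial_\omega^2U_1\ge z^2-M\ell^{-2}.
\]
Fix $X_1\in\cB_\ell(X_0)$, put $K=48+8M$, and consider $f(X)=K\ell^3(\ell^2-|X-X_1|^2)^{-2}$ on
$\cB_\ell(X_1)$. Direct differentiation gives $\Delta f\le48f^2/K$ and $|\nabla f|\le4f^2/K$, so
$\cL f\le f^2/2$. Also $f\ge K/\ell$, so $M\ell^{-2}\le f^2/2$. The open set $\{z>f\}$ is relatively
compact in $\cB_\ell(X_1)$, and on it $\cL(z-f)\ge z^2-f^2>0$. By the maximum principle for strong
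solutions \cite[Th. 9.1]{GT} this set is empty. Hence $z(X_1)\le K/\ell$.
\end{proof}

\begin{lemma}\label{diff}
Let $u_n$ be $M$-regular at $X_n=(x_n,y_n)$ on scale $\ell_n\to\infty$, and let $p\in\R^3$. Suppose
that
\begin{equation}\label{hyp}
\limsup_{n\to\infty}\frac{u_n(x_n+\ell_n\xi,y_n)-u_n(x_n,y_n)}{\ell_n}\le-p\cdot\xi
\end{equation}
for all $\xi$ in a neighbourhood of $0\in\R^3$. Then $\nabla_xu_n(X_n)\to-p$ and
$\Delta_xu_n(X_n)\to0$.
\end{lemma}
\begin{proof}
Fix $z\in\R^3$. By the Lipschitz bound, \eqref{hyp} also holds with $x_n+z$ in place of $x_n$. By Lemma
\ref{convex}, for $|\xi|\le1/2$ and large $n$ the corresponding quotient is at least
$\nabla_xu_n(x_n+z,y_n)\cdot\xi-C|\xi|^2$. Every limit point $\beta$ of $\nabla_xu_n(x_n+z,y_n)$
therefore satisfies $(\beta+p)\cdot\xi\le C|\xi|^2$ for all small $\xi$, so $\beta=-p$. Thus the maps
$z\mapsto\nabla_xu_n(x_n+z,y_n)$ converge pointwise to the constant $-p$. As they are bounded in
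$C^{1,1/2}(\cB_1(0))$, their derivatives at $z=0$ tend to zero.
\end{proof}

\begin{corollary}\label{onebody}
As $|x|\to\infty$,
\[
\log\varphi_J(x)=-\kappa_J|x|+o(|x|),\qquad \nabla\log\varphi_J(x)=-\kappa_J\frac{x}{|x|}+o(1).
\]
\end{corollary}
\begin{proof}
Both $V_J$ and $\varphi_J$ vanish at infinity, so the first statement follows by comparison with
$e^{-(\kappa_J\pm\eps)|x|}$ outside a large ball. If $|x_n|\to\infty$ and $\kappa_Jx_n/|x_n|\to p$, the
first statement and the convexity of the norm give \eqref{hyp} for $u_n=\log\varphi_J$ and
$\ell_n=|x_n|/8$. Lemma \ref{diff} then gives the second.
\end{proof}

\subsection{The Kohn--Sham potential and conditional distributions}
Let $\rho(x)=2\int\psi^2(x,y)dy$ and define $v$ by \eqref{defv}. Then $\sqrt{\rho/2}$ is the ground
state of $-\frac12\Delta+V+v$, and occupying it twice reproduces $\rho$. The additive constant in $v$
is the customary one, which makes the orbital energy equal to minus the ionization energy.

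Let $\mu_x(dy)=2\psi^2(x,y)dy/\rho(x)$ be the distribution of the second electron given that the first
is at $x$. We write $\langle\cdot\rangle_x$ for the average with respect to $\mu_x$, and
$\Var_x(f)=\langle|f|^2\rangle_x-|\langle f\rangle_x|^2$. Identity \eqref{vy} below is a known
decomposition, see \cite{LPS,BBS}.

\begin{lemma}\label{cond}
For almost every $x$,
\begin{align}
v(x)&=\tfrac12\langle\Delta_xS\rangle_x+\tfrac12\langle|\nabla_xS|^2\rangle_x
+\tfrac12\Var_x(\nabla_xS)-V(x)-(E_1-E),\label{vx}\\
v(x)&=\big\langle\tfrac12|\nabla_yS|^2+V(y)+|x-y|^{-1}\big\rangle_x-E_1+\tfrac12\Var_x(\nabla_xS).
\label{vy}
\end{align}
In particular, $v$ is bounded and has a version which is continuous away from the nuclei. Moreover, for
almost every $x$ at distance at least one from the nuclei, and every Borel set $G$ such that
$|\Delta_xS(x,\cdot)|\le\eps$ within distance $2$ of $G$,
\begin{equation}\label{lap}
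|\langle\Delta_xS\rangle_x|\le\eps+C\mu_x(\R^3\setminus G).
\end{equation}
\end{lemma}
\begin{proof}
Since $\psi\in H^2(\R^6)$, we have $\nabla\rho=2\rho\langle\nabla_xS\rangle_x$ and
$\Delta\rho=2\rho\langle\Delta_xS+2|\nabla_xS|^2\rangle_x$, which gives \eqref{vx}. For almost every
$x$ we have $\psi(x,\cdot)\in H^2(\R^3)$ and
\begin{equation}\label{slice}
\psi^2\big(\Delta_xS+|\nabla_xS|^2\big)=2(\cV-E)\psi^2-\psi\Delta_y\psi.
\end{equation}
Integrating over $y$ gives \eqref{vy}. By Lemma \ref{lip},
\begin{equation}\label{local}
\psi^2(x,y)\le C\int_{\cB_1(y)}\psi^2(x,y')dy',
\end{equation}
so $\mu_x$ has a bounded density and the right-hand side of \eqref{vy} is bounded. It is continuous
away from the nuclei by dominated convergence, since $\nabla S$ is continuous off the singular set of
$\cV$.

For \eqref{lap}, let $0\le\chi\le1$ be a $1$-Lipschitz function of $y$ which vanishes within distance
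$1$ of $G$ and equals one at distance at least $2$ from $G$. Then
$|\langle(1-\chi)\Delta_xS\rangle_x|\le\eps$. Multiplying \eqref{slice} by $\chi$ and integrating by
parts, we get
\[
|\langle\chi\Delta_xS\rangle_x|\le C\int_{{\rm dist}(y,G)\ge1}(1+|\cV(x,y)|)\,\mu_x(dy).
\]
By \eqref{local} this is at most $C\mu_x(\R^3\setminus G)$, because the integrals of $|\cV(x,\cdot)|$
over unit balls are uniformly bounded.
\end{proof}

\section{Basic properties of the ground state}
\subsection{A uniform upper bound}
Define
\[
D_1(x,y)=\kappa_A|x-a|+\kappa_B|y-b|,\qquad D_2(x,y)=D_1(y,x),\qquad D=\min\{D_1,D_2\},
\]
and
\[
m(x)=\min_yD(x,y)=\min\{\kappa_A|x-a|,\ \kappa_B|x-b|\}.
\]
Since $\kappa_A\le\kappa_B$, the triangle inequality gives
\begin{equation}\label{Db}
D(x,b)=D(b,x)=\kappa_A|x-a|,\qquad x\in\R^3.
\end{equation}
We use Agmon's method \cite{Ag}, with a weight adapted to both fragments.

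\begin{proposition}\label{upper}
For every $\eps>0$ there exist $C_\eps,R_\eps$ such that $\psi\le C_\eps e^{-(1-\eps)D}$ on $\R^6$ for
all $R\ge R_\eps$.
\end{proposition}
\begin{proof}
Let $\eps<1/2$, let $L$ be large, and let $R>3L(1+\eps)/\eps$. Define $\pi:\R^3\to\R^3$ by moving a
point at distance $r\le L(1+\eps)/\eps$ from $a$ radially to distance $(1+\eps)(r-L)_+$, doing the same
around $b$, and fixing all other points. The map $\pi$ is $(1+\eps)$-Lipschitz, it moves points by at
most $L$, and it collapses $\cB_L(a)$ and $\cB_L(b)$ to their centres. Put
$f(x,y)=(1-2\eps)D(\pi(x),\pi(y))$. We claim that
\[
\tfrac12|\nabla f|^2\le(1-\eps)\gamma_{JK}\qquad\text{a.e. on }\{\chi_J(x)\chi_K(y)\ne0\}.
\]
If $J,K\in\{A,B\}$, then $f$ is constant on this set. In the cases $(J,K)=(0,0)$, $(A,0)$ and $(B,0)$
the claim holds because $D$, $D(a,\cdot)$ and $D(b,\cdot)$ are Lipschitz with constants
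$(\kappa_A^2+\kappa_B^2)^{1/2}$, $\kappa_B$ and, by \eqref{Db}, $\kappa_A$, respectively. The other two
cases follow by symmetry. Hence $\frac12|\nabla f|^2\le(1-\eps)Q$.

For $f_k=\min\{f,k\}$ the eigenvalue equation gives
$\langle e^{f_k}\psi,(H-E)e^{f_k}\psi\rangle=\frac12\int|\nabla f_k|^2e^{2f_k}\psi^2$. By \eqref{IMS}
and \eqref{energies},
\[
\int\Big(\eps Q-\frac CL\Big)e^{2f_k}\psi^2\le0.
\]
On $\cB_L(a)\times\cB_L(b)$ and on $\cB_L(b)\times\cB_L(a)$ we have $f=0$, and elsewhere $Q\ge\gamma$.
Choosing $L$ with $C/L\le\eps\gamma/2$ and letting $k\to\infty$, we get $\|e^f\psi\|_2^2\le2$. Since
$f+S$ is uniformly Lipschitz, this implies $\psi\le Ce^{-f}$. Finally
$f\ge(1-2\eps)D-2\kappa_BL$, and we rename $\eps$.
\end{proof}

\subsection{Behaviour in the wells}
Put
\[
F=\frac{\sqrt2\,\psi}{\Phi},\qquad \cW(x,y)=V_B(x-b)+V_A(y-a)+\frac1{|x-y|},\qquad q=\cW-(E-E_\infty).
\]
The function $F$ is locally Lipschitz, and the eigenvalue equations of $\psi$ and $\Phi$ give
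\begin{equation}\label{Feq}
\tfrac12\Delta F+\nabla\log\Phi\cdot\nabla F=qF.
\end{equation}
In particular, $F\in W^{2,p}_{\rm loc}$ for all $p<\infty$ away from the singularities of $\cW$.

\begin{proposition}\label{wells}
As $R\to\infty$, we have $F(a+\cdot,b+\cdot)\to1$ in $C^1_{\rm loc}(\R^6)$ and
$R(E-E_\infty)\to1-Z_A-Z_B$.
\end{proposition}
\begin{proof}
The functions $\psi(a+\cdot,b+\cdot)$ are bounded in $H^1(\R^6)$ and in $W^{1,\infty}(\R^6)$. Any
locally uniform limit along a sequence $R\to\infty$ is a non-negative $H^1$ solution of
$(h_A\otimes1+1\otimes h_B-E_\infty)u=0$, hence equals $c\,\varphi_A\otimes\varphi_B$. By Proposition
\ref{upper} the mass of $\psi^2$ outside $\cB_r((a,b))\cup\cB_r((b,a))$ tends to zero as $r\to\infty$,
uniformly in $R$. By symmetry the two balls carry the same mass, so $c^2=1/2$. Thus $F\to1$ locally
uniformly around $(a,b)$, and interior estimates for \eqref{Feq} give convergence in $C^1_{\rm loc}$.

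Next, $(E-E_\infty)\int\psi\Phi=\int\cW\psi\Phi$. On $\cB_{R/4}((a,b))$ the function $R\,\cW$ is
uniformly bounded, and at bounded distance from $(a,b)$ it tends to $1-Z_A-Z_B$. The integral over the
complement is exponentially small, since $\psi$ is bounded, $\Phi$ decays exponentially and $\cW$ is
uniformly locally integrable. Dominated convergence completes the proof.
\end{proof}

\subsection{Uniform lower bounds}
For a fixed operator, lower bounds matching Agmon's estimate are due to Carmona and Simon \cite{CS}.
Here we need them uniformly in $R$, but only when one electron stays on a fragment.

\begin{proposition}\label{lower}
For every $\eps>0$ there exist $C_\eps,R_\eps$ such that for all $R\ge R_\eps$ and $x\in\R^3$,
\[
S(x,b)\ge-(1+\eps)\kappa_A|x-a|-C_\eps,\qquad S(x,a)\ge-(1+\eps)\kappa_B|x-b|-C_\eps.
\]
\end{proposition}
\begin{proof}
For real $g\in H^1(\R^6)$ with $\|g\|_2=1$ we have
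$\langle g,(H-E)g\rangle=\frac12\int|\nabla g-g\nabla S|^2$ and $\int g\nabla g=0$. By the Schwarz
inequality,
\begin{equation}\label{avg}
\Big|\int g^2\nabla S\Big|^2\le2\langle g,(H-E)g\rangle.
\end{equation}
Fix a real normalized $\chi\in C_{\rm c}^\infty(\R^3)$, and put
$g_z(x,y)=L^{-3/2}\chi((x-z)/L)\varphi_b(y)$ for $L\ge1$. The kinetic energy of the first factor, and
its Coulomb energy with respect to any centre, are at most $C/L$. Hence by \eqref{energies}
\[
\langle g_z,(H-E)g_z\rangle\le I_A+C/L+C/R,\qquad z\in\R^3.
\]
The gradient of $z\mapsto\int g_z^2S$ is $\int g_z^2\nabla_xS$. By \eqref{avg} this function is
$(1+\eps)\kappa_A$-Lipschitz when $L$ and $R$ are large enough. By Lemma \ref{lip} it differs from
$S(z,b)$ by at most $CL$, and by Proposition \ref{wells} we have $S(a,b)\ge-C$. This proves the first
bound. The second follows in the same way with $\varphi_a$ in place of $\varphi_b$.
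\end{proof}

Let $\Omega_a$ and $\Omega_b$ be the half-spaces of points closer to $a$ and to $b$, respectively. We
split the density according to the fragment which has been vacated,
\[
\rho_A(x)=2\int_{\Omega_b}\psi^2(x,y)dy,\qquad \rho_B(x)=2\int_{\Omega_a}\psi^2(x,y)dy,\qquad
\sigma^*=\frac12\log\frac{\rho_B}{\rho_A}.
\]

\begin{corollary}\label{dens}
For every $\eps\in(0,1)$, all large $R$, all $x\in\R^3$ and all Borel sets $Y\subset\R^3$,
\[
\int_Y\psi^2(x,y)dy\le C_\eps e^{-2(1-\eps)\inf_YD(x,\cdot)},\qquad
\rho_A(x)\ge c_\eps e^{-2(1+\eps)\kappa_A|x-a|},\qquad
\rho_B(x)\ge c_\eps e^{-2(1+\eps)\kappa_B|x-b|}.
\]
Consequently, for every $\delta>0$ and all large $R$,
\begin{equation}\label{conc}
\mu_x\big(\{y:D(x,y)>(1+\delta)m(x)\}\big)\le C_\delta e^{-\delta m(x)}.
\end{equation}
\end{corollary}
\begin{proof}
The upper bound follows from Proposition \ref{upper} with $\eps/2$, since
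$\int e^{-\eps D(x,y)}dy\le C_\eps$. The lower bounds follow from Proposition \ref{lower} and
\eqref{local}. Choosing $\eps$ small in terms of $\delta$ gives \eqref{conc}.
\end{proof}

\section{Entrance time estimates}
\subsection{The diffusion of the separated fragments}
Let $(X_t)_{t\ge0}$ solve
\begin{equation}\label{SDE}
X_t=X_0+\int_0^t\nabla\log\Phi(X_r)dr+W_t,
\end{equation}
where $(W_t)_{t\ge0}$ is Brownian motion in $\R^6$. The drift is bounded, so a solution exists by
Girsanov's theorem. Put $N_t=|X_t-(a,b)|$. By Corollary \ref{onebody},
$(X-(a,b))\cdot\nabla\log\Phi(X)\le-\frac12\kappa_A|X-(a,b)|+C$. By It\^o's formula we can therefore
fix $L$, independent of $R$, such that
\begin{equation}\label{radial}
dN_t\le-\tfrac14\kappa_A\,dt+d\beta_t\qquad\text{for }t<T:=\inf\{t\ge0:N_t\le L\},
\end{equation}
with a one-dimensional Brownian motion $(\beta_t)_{t\ge0}$.

For $P=(\xi,\xi')\in\R^6$, let $\Gamma_P(t)$ be the path starting at $P$ whose first component moves
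straight to $0$ with speed $\kappa_A$ and whose second moves straight to $\be$ with speed $\kappa_B$,
each stopping on arrival. It reaches $(0,\be)$ at time
$t_0=\max\{|\xi|/\kappa_A,|\xi'-\be|/\kappa_B\}$. Below we often let $R$ run through a sequence tending
to infinity, with points depending on $R$, and suppress the index.

\begin{proposition}\label{entrance}
Suppose that $X_0/R\to P$ as $R\to\infty$. Let $\eps>0$ and $t_1=t_0+8\eps/\kappa_A$. There is $c>0$
such that for all large $R$ there exists a stopping time $\tau\le\min\{T,t_1R\}$ with
\[
|X_t-R\,\Gamma_P(t/R)|\le\eps R\quad\text{for all }t\le\tau\text{ a.s.},\qquad
\bP(\tau\ne T)\le e^{-cR}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1:} We claim that there is $\delta>0$ such that for all large $R$ the following holds
pathwise: if $t\le t_1R$ and $\sup_{r\le t}|W_r|\le\delta R$, then $|X_t-R\,\Gamma_P(t/R)|\le\eps R$.

Otherwise there are paths satisfying \eqref{SDE}, with $\delta\to0$ and $R\to\infty$, which violate the
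conclusion at times $t'R\le t_1R$. The rescaled paths $(X_{Rt}-W_{Rt})/R$ are uniformly Lipschitz.
Along a subsequence $t'\to t_*$, and these paths converge uniformly to a Lipschitz path $(Y,Y')$
starting at $P$. By Corollary \ref{onebody}, on $[0,t_*)$ we have $\dot Y=-\kappa_AY/|Y|$ wherever
$Y\ne0$. Hence $Y$ moves straight to $0$. It cannot leave $0$, because $|Y|$ decreases whenever it is
positive. The same argument applies to $Y'-\be$. Thus $(Y,Y')=\Gamma_P$ on $[0,t_*]$, a contradiction.

\medskip\noindent
\emph{Step 2:} Let $\tau'=\inf\{t:|W_t|\ge\delta R\}$ and $\tau=\min\{T,\tau',t_1R\}$. The first
assertion holds by Step 1, and $\bP(\tau'\le t_1R)\le Ce^{-cR}$ by the reflection principle. On the
event $\{\tau'>t_1R,\ T>t_1R\}$ we have $N_{t_0R}\le\eps R$ by Step 1, and \eqref{radial} gives
\[
0\le N_{t_1R}\le\eps R-2\eps R+\beta_{t_1R}-\beta_{t_0R}.
\]
This event therefore also has probability at most $e^{-cR}$.
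\end{proof}

\subsection{Martingale representation and tunnelling amplitudes}
Representing an eigenfunction by a martingale stopped on entering a ball is a classical device, see
\cite{C78,CMS}, and \cite{AL} for its use in two-sided bounds around a potential well. We apply it to
the ratio $F$. Let
\[
\cS=\{\zeta\in\R^3:\kappa_A|\zeta|=\kappa_B|\zeta-\be|\}
\]
be the rescaled interface. If $\kappa_A<\kappa_B$, it is a sphere with far pole
$\zeta_*=\kappa_B\be/(\kappa_B-\kappa_A)$, and we put $\cS'=\cS\setminus\{\zeta_*\}$. If
$\kappa_A=\kappa_B$, it is a plane and we put $\cS'=\cS$. For $\zeta\in\cS'$ define
\[
\theta_A(\zeta)=\frac{Z_B-1}{\kappa_A}\int_{[0,\zeta]}\Big(\frac1{|z-\be|}-1\Big)|dz|,\qquad
\theta_B(\zeta)=\frac{Z_A-1}{\kappa_B}\int_{[\be,\zeta]}\Big(\frac1{|z|}-1\Big)|dz|.
\]
Eikonal factors of this kind appear in the formal calculations of the exchange energy by Gor'kov and
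Pitaevskii \cite{GP} and by Herring and Flicker \cite{HF}.

\begin{theorem}\label{amplitude}
Let $R\to\infty$ and $x/R\to\zeta\in\cS'$. If $|y-b|=o(R)$, then $F(x,y)\to e^{\theta_A(\zeta)}$. If
$|y-a|=o(R)$, then $F(y,x)\to e^{\theta_B(\zeta)}$.
\end{theorem}
\begin{proof}
Let $X_0=(x,y)$ and $P=(\zeta,\be)$ in the first case, and $X_0=(y,x)$ and $P=(0,\zeta)$ in the second.

\medskip\noindent
\emph{Step 1:} We examine the path $\Gamma_P$. In the first case it consists of the points $(z,\be)$
with $z\in[0,\zeta]$. No such $z$ lies on the ray $\{t\be:t\ge1\}$, since otherwise $\zeta$ would lie
on this ray, which does not meet $\cS'$. Hence $z\ne\be$, and at $R(z,\be)$ we have
\[
D_2-D_1\ge\kappa_AR\,(|z-\be|+1-|z|)>0.
\]
In the second case the path consists of the points $(0,z)$ with $z\in[\be,\zeta]$. This segment lies in
the convex set $\{\kappa_B|z-\be|\le\kappa_A|z|\}$, which does not contain $0$. Hence $z\ne0$, and
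$D_2-D_1\ge\kappa_BR$ at $R(0,z)$.

In both cases the range of $\Gamma_P$ thus has a compact neighbourhood $\cN$ such that $D=D_1$ on
$R\cN$, and such that
\[
q_\infty(\xi,\xi')=-\frac{Z_B}{|\xi-\be|}-\frac{Z_A}{|\xi'|}+\frac1{|\xi-\xi'|}-(1-Z_A-Z_B)
\]
is smooth near $\cN$, with all three denominators bounded away from zero. By Proposition \ref{wells},
$R\,q(R\,\cdot)\to q_\infty$ uniformly on $\cN$. By Proposition \ref{upper} and Corollary
\ref{onebody}, $\sup_{R\cN}F\le e^{o(R)}$.

\medskip\noindent
\emph{Step 2:} Take $\eps$ so small that the closed $\eps$-neighbourhood of the path lies in the
interior of $\cN$, and let $\tau$ be as in Proposition \ref{entrance}. By \eqref{Feq} and It\^o's
formula for $W^{2,p}$ functions \cite[Sect. 2.10]{Kr}, the process $e^{-\int_0^tq(X_r)dr}F(X_t)$
stopped at $\tau$ is a bounded martingale. Hence
\[
F(X_0)=\ex\Big[e^{-\int_0^\tau q(X_t)dt}F(X_\tau)\Big].
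\]
The exponent is bounded uniformly in $R$, because $|q|\le C/R$ on $R\cN$ and $\tau\le t_1R$. The event
$\{\tau\ne T\}$ therefore contributes at most $Ce^{o(R)-cR}\to0$.

On $\{\tau=T\}$ we have $F(X_\tau)=1+o(1)$ uniformly, by Proposition \ref{wells}. On this event also
$|\Gamma_P(\tau/R)-(0,\be)|\le\eps+L/R$, so $t_0-2\eps/\kappa_A\le\tau/R\le t_1$ for large $R$. It
follows that
\[
\Big|\int_0^\tau q(X_t)dt-\int_0^{t_0}q_\infty(\Gamma_P(t))dt\Big|\le C\eps+o(1),
\]
with $C$ independent of $\eps$. Letting $R\to\infty$ and then $\eps\to0$, we get
$F(X_0)\to\exp(-\int_0^{t_0}q_\infty(\Gamma_P(t))dt)$. Since
$q_\infty(z,\be)=(1-Z_B)(|z-\be|^{-1}-1)$ and $q_\infty(0,z)=(1-Z_A)(|z|^{-1}-1)$, this is the claim.
\end{proof}

\begin{corollary}\label{partial}
If $R\to\infty$ and $x/R\to\zeta\in\cS'$, then
\[
\frac{\rho_A(x)}{\varphi_a^2(x)}\to e^{2\theta_A(\zeta)},\qquad
\frac{\rho_B(x)}{\varphi_b^2(x)}\to e^{2\theta_B(\zeta)}.
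\]
\end{corollary}
\begin{proof}
We have $\rho_A(x)/\varphi_a^2(x)=\int_{\Omega_b}F^2(x,y)\varphi_b^2(y)dy$. Theorem \ref{amplitude}
holds for every sequence with $|y-b|=o(R)$. Hence for each $\eps>0$ there is $\delta\in(0,1/2)$ such
that, for large $R$, $|F(x,y)-e^{\theta_A(\zeta)}|\le\eps$ whenever $|y-b|\le\delta R$. For the other
$y\in\Omega_b$ we have $|y-a|\ge|y-b|>\delta R$. Since $s(x)=o(R)$, this gives
$D(x,y)\ge\kappa_A|x-a|+\kappa_A\delta R-o(R)$. By Corollaries \ref{dens} and \ref{onebody} the
contribution of these $y$ tends to zero. The proof for $\rho_B$ is the same, using
$\psi(x,y)=\psi(y,x)$.
\end{proof}

\section{Uniform estimates of the Kohn--Sham potential}
\subsection{A model case: superposed densities}
We first recall the calculation behind the prediction in \cite{HTR}. For positive functions $f,g$, put
$u=(f^2+g^2)^{1/2}$ and $w=g^2/u^2$. Differentiation gives
\begin{equation}\label{two}
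\frac{\Delta u}{u}=(1-w)\frac{\Delta f}{f}+w\frac{\Delta g}{g}+w(1-w)\Big|\nabla\log\frac gf\Big|^2.
\end{equation}
Taking $f=\varphi_a$, $g=\varphi_b$ and discarding the tails of the external potentials leads to
formula (29) of \cite{HTR}, namely
\[
v_{\rm HTR}=(I_B-I_A)w+\tfrac12w(1-w)|\nabla\sigma^0|^2,\qquad w=\tfrac12(1+\tanh\sigma^0).
\]
Note that $w(1-w)=1/(4\cosh^2\sigma^0)$. This factor tends to zero at bounded distance from $a$ or $b$,
while far from both points $\nabla\sigma^0$ is close to $p_A-p_B$ by Corollary \ref{onebody}. Therefore
\begin{equation}\label{HTR}
\|v_{\rm HTR}-\Pi[\sigma^0]\|_{L^\infty(\R^3)}\to0.
\end{equation}

\subsection{The shape of the exact potential}
We now turn to the true density.

\begin{theorem}\label{shape}
Under Assumption \ref{ass}, $\|v-\Pi[\sigma^*]\|_{L^\infty(\R^3)}\to0$ as $R\to\infty$.
\end{theorem}
\begin{proof}
Put $w(x)=\rho_B(x)/\rho(x)=\mu_x(\Omega_a)$, so that
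\begin{equation}\label{Piw}
\Pi[\sigma^*]=(I_B-I_A)w+\tfrac12w(1-w)|p_A-p_B|^2.
\end{equation}

\noindent
\emph{Step 1:} We claim that for every $\eps>0$ there is $\delta>0$ such that, whenever
$R,m(x)\ge1/\delta$,
\begin{equation}\label{claim}
\begin{split}
D_1(x,y)\le(1+2\delta)m(x)&\ \Longrightarrow\ |\nabla_xS+p_A|+|\Delta_xS|\le\eps\ \text{ at }(x,y),\\
D_2(x,y)\le(1+2\delta)m(x)&\ \Longrightarrow\ |\nabla_xS+p_B|+|\Delta_xS|\le\eps\ \text{ at }(x,y).
\end{split}
\end{equation}
It suffices to consider sequences with $R\to\infty$, $m=m(x)\to\infty$ and $D_j(x,y)/m\to1$, along
which $p_A(x)$ and $p_B(x)$ converge. Put $\ell=m/(16\kappa_B)$. Then $|x-a|,|x-b|\ge16\ell$, and $y$
is within $o(\ell)$ of $a$ or $b$. Hence $S$ is $M$-regular at $(x,y)$ on scale $\ell$, with a fixed
$M$, $U_1=V(x)+|x-y|^{-1}-E$ and $U_2=V(y)$.

Let $j=1$. Then $|y-b|=o(\ell)$ and $\kappa_A|x-a|=m+o(\ell)$. Lemma \ref{lip}, Propositions
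\ref{upper} and \ref{lower}, and \eqref{Db} give, for $|\xi|\le1$,
\[
S(x+\ell\xi,y)-S(x,y)\le-\kappa_A|x+\ell\xi-a|+\kappa_A|x-a|+o(\ell)\le-\ell\,p_A(x)\cdot\xi+o(\ell).
\]
Lemma \ref{diff} now gives the first implication.

Let $j=2$. Then $|y-a|=o(\ell)$ and $\kappa_B|x-b|=m+o(\ell)$. The same argument applies once we know
that $D(x+\ell\xi,a)=\kappa_B|x+\ell\xi-b|$ for $\xi$ in a fixed neighbourhood of zero. If
$\kappa_A=\kappa_B$, this is the triangle inequality. If $\kappa_A<\kappa_B$, the inequality
$m\le\kappa_A|x-b|+\kappa_AR$ forces $R\ge cm$. Then for small $\xi$ and large $R$,
\[
D_1(x+\ell\xi,a)\ge m+\kappa_BR-\kappa_A\ell|\xi|>\kappa_B|x-b|+\kappa_B\ell|\xi|\ge D_2(x+\ell\xi,a).
\]
This proves \eqref{claim}.

\medskip
It remains to show that $v(x)-\Pi[\sigma^*](x)\to0$ along every sequence $R\to\infty$, with $x=x_R$
outside the null sets of Lemma \ref{cond}. We may pass to subsequences.

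\medskip\noindent
\emph{Step 2:} Suppose that $m=m(x)\to\infty$. Given $\eps$, take $\delta$ as in \eqref{claim}; any
smaller $\delta$ will do as well. Put $G_j=\{y:D_j(x,y)\le(1+\delta)m\}$ and $G=G_1\cup G_2$. By
\eqref{conc}, $\mu_x(G)\to1$. Eventually $D(x,\cdot)\le(1+2\delta)m$ within distance $2$ of $G$. As
$\eps$ is arbitrary, \eqref{lap} shows that $\langle\Delta_xS\rangle_x\to0$. Since $V(x)\to0$ and
$E_1-E\to I_A$, formula \eqref{vx} becomes
\begin{equation}\label{red}
v(x)=\tfrac12\langle|\nabla_xS|^2\rangle_x+\tfrac12\Var_x(\nabla_xS)-I_A+o(1).
\end{equation}

Assume first that $m/R$ is bounded. We have $\kappa_B|y-b|\le\delta m$ on $G_1$ and
$\kappa_A|y-a|\le\delta m$ on $G_2$, so $G_1\subset\Omega_b$ and $G_2\subset\Omega_a$ for small
$\delta$. Hence the bounded function $\nabla_xS+p_A\mathbf 1_{\Omega_b}+p_B\mathbf 1_{\Omega_a}$ of $y$
tends to zero in $\mu_x$-probability. By \eqref{red},
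\[
v(x)=(1-w)I_A+wI_B+\tfrac12w(1-w)|p_A-p_B|^2-I_A+o(1),
\]
which agrees with \eqref{Piw}.

Assume next that $m/R\to\infty$. If $\kappa_A=\kappa_B$, then $p_A-p_B\to0$, and both \eqref{red} and
\eqref{Piw} tend to zero. If $\kappa_A<\kappa_B$, then $G_2$ is eventually empty for small $\delta$, so
$v(x)\to0$ by \eqref{red}. On the other hand, put $f=\psi(x,\cdot)/\|\psi(x,\cdot)\|_2$. By \eqref{vy},
\eqref{energies} and \eqref{IMS} with $L=R/3$,
\[
v(x)\ge\langle f,(h-E_1)f\rangle\ge(I_B-I_A)\langle1-\chi_B^2\rangle_x-C/R\ge(I_B-I_A)w(x)-C/R.
\]
Thus $w(x)\to0$, and \eqref{Piw} tends to zero as well.

\medskip\noindent
\emph{Step 3:} Suppose that $|x-a|$ is bounded. Then $\rho(x)\ge c$ and $D(x,y)\ge\kappa_A|y-b|-C$. By
Proposition \ref{upper} the density of $\mu_x$ is at most $Ce^{-c|y-b|}$, so $w(x)\to0$. By Proposition
\ref{wells} this density, translated by $b$, converges to $\varphi_B^2$. Moreover,
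$\nabla S=\nabla\log\Phi+\nabla\log F$, where the last term is bounded and tends to zero for bounded
$y-b$. Since $\nabla_x\log\Phi$ does not depend on $y$, dominated convergence in \eqref{vy} gives
\[
v(x)\to\langle\varphi_B,h_B\varphi_B\rangle+I_B=0.
\]
If $|x-b|$ is bounded, the same argument applied to $\psi(y,x)$ gives $w(x)\to1$ and
$v(x)\to\langle\varphi_A,h_A\varphi_A\rangle+I_B=I_B-I_A$. Both limits agree with \eqref{Piw}.
\end{proof}

\subsection{The position of the step}
For $\eps>0$ put $\cD_\eps=\R^3\setminus\cB_{\eps R}(R\zeta_*)$ if $I_A<I_B$, and $\cD_\eps=\R^3$ if
$I_A=I_B$.

\begin{theorem}\label{position}
Let Assumption \ref{ass} hold, and let $\sigma$ be given by \eqref{sigma}. Then for every $\eps>0$,
\[
\lim_{R\to\infty}\|v-\Pi[\sigma]\|_{L^\infty(\cD_\eps)}=0.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{shape} it suffices to show that $\Pi[\sigma^*](x)-\Pi[\sigma](x)\to0$ along sequences
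$R\to\infty$, $x\in\cD_\eps$. Put $r=|x-a|+|x-b|\ge R$. We have $|\Theta_J|\le C(\log(1+r)+r/R)$, so by
Corollary \ref{onebody}
\begin{equation}\label{rough}
\sigma(x)=s(x)+o(r),\qquad \sigma^0(x)=s(x)+o(r).
\end{equation}
After passing to a subsequence, one of three cases occurs.

\medskip\noindent
\emph{Case 1:} $|x|/R\to\infty$. We saw above that $\Pi[\sigma^*](x)\to0$. If $\kappa_A=\kappa_B$, then
$p_A-p_B\to0$. If $\kappa_A<\kappa_B$, then $\sigma(x)\to-\infty$ by \eqref{rough}. Either way
$\Pi[\sigma](x)\to0$.

\medskip\noindent
\emph{Case 2:} $x/R\to\zeta\notin\cS$. Suppose that $s(x)\le-cR$. For $y\in\Omega_a$,
\[
D(x,y)\ge\min\{\kappa_A|x-a|+\kappa_BR/2,\ \kappa_B|x-b|\}\ge\kappa_A|x-a|+cR.
\]
Hence $\sigma^*(x)\to-\infty$ by Corollary \ref{dens}, and $\sigma(x)\to-\infty$ by \eqref{rough}. If
$s(x)\ge cR$, both tend to $+\infty$ in the same way.

\medskip\noindent
\emph{Case 3:} $x/R\to\zeta\in\cS'$. Then $\Theta_J(x)\to\theta_J(\zeta)$, so
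$\sigma^*(x)-\sigma(x)\to0$ by Corollary \ref{partial}. Since \eqref{profile} is uniformly Lipschitz in
$\sigma$, the claim follows.
\end{proof}

\subsection{Plateau, barrier height and universality}

\begin{corollary}\label{plateau}
For every $\eps>0$, as $R\to\infty$,
\[
v\to I_B-I_A\ \text{ uniformly on }\{s\ge\eps R\},\qquad v\to0\ \text{ uniformly on }\{s\le-\eps R\}.
\]
Moreover, $\|v\|_{L^\infty(\R^3)}\to I_B$.
\end{corollary}
\begin{proof}
The first two statements follow from Theorem \ref{shape} and Cases 1 and 2 above. By \eqref{Piw},
\[
0\le\Pi[\sigma^*]\le\tfrac12(\kappa_B^2-\kappa_A^2)w+\tfrac12w(1-w)(\kappa_A+\kappa_B)^2
=I_B-\tfrac12\big(\kappa_B-(\kappa_A+\kappa_B)w\big)^2,
\]
and the upper bound is attained on the open segment between $a$ and $b$. On this segment the continuous
function $w$ runs from $o(1)$ to $1-o(1)$, so it takes the value $\kappa_B/(\kappa_A+\kappa_B)$.
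\end{proof}

\begin{corollary}\label{universal}
We have $\|v-v_{\rm HTR}\|_{L^\infty(\cD_\eps)}\to0$ for every $\eps>0$ if and only if $Z_A=Z_B=1$ or
$(I_A,Z_A)=(I_B,Z_B)$.
\end{corollary}
\begin{proof}
By Theorem \ref{position} and \eqref{HTR} we have to compare $\Pi[\sigma]$ with $\Pi[\sigma^0]$. By
\eqref{rough} their difference tends to zero in Cases 1 and 2. It does so in Case 3 if
$\theta_A=\theta_B$ on $\cS'$.

Conversely, suppose that $\theta=\theta_B(\zeta)-\theta_A(\zeta)\ne0$ for some $\zeta\in\cS'$. Given
$t\in\R$, by \eqref{rough} and continuity there are points $x$ with $x/R\to\zeta$ and $\sigma^0(x)=t$.
At these points the difference tends to $\Pi_\zeta(t+\theta)-\Pi_\zeta(t)$, where $\Pi_\zeta(t)$
denotes \eqref{profile} at $R\zeta$ with $\sigma=t$. The function $\Pi_\zeta$ has limits at $\pm\infty$
and is not constant, since $p_A\ne p_B$ on $R\cS$. It is therefore not periodic, and the limit is
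non-zero for some $t$.

It remains to decide when $\theta_A=\theta_B$ on $\cS'$. Both vanish if $Z_A=Z_B=1$. If $I_A=I_B$, the
two integrals agree by reflection and are positive at $\zeta=\be/2$, so the condition is $Z_A=Z_B$. Let
$I_A<I_B$. If $Z_B\ne1$, then $|\theta_A(\zeta)|\to\infty$ as $\zeta\to\zeta_*$, while $\theta_B$ stays
bounded. If $Z_B=1\ne Z_A$, then $\theta_A=0$, while $\theta_B\ne0$ at the point of $\cS$ between $0$
and $\be$.
\end{proof}

In particular, the formula fails for the molecules of four protons in Remark \ref{examples}. For the
hydrogen molecule we obtain formula (30) of \cite{HTR}.

\begin{corollary}\label{hydrogen}
Let $V_A(x)=V_B(x)=-1/|x|$, and let $\alpha(x)$ be the angle between $x-a$ and $x-b$. Then, uniformly
in $x\in\R^3\setminus\{a,b\}$,
\[
v(x)=\frac{1-\cos\alpha(x)}{4\cosh^2(|x-a|-|x-b|)}+o(1),\qquad R\to\infty.
\]
In particular, $v((a+b)/2)\to1/2$.
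\end{corollary}
\begin{proof}
Apply Theorem \ref{position} with $\kappa_J=Z_J=1$ and $\varphi_J(x)=\pi^{-1/2}e^{-|x|}$, and use the
continuity of $v$ away from the nuclei.
\end{proof}

\begin{remark}
By Corollary \ref{dens} we have $\rho\le Ce^{-m}$, so the Hartree potential $\rho*|\cdot|^{-1}$ is at
most $C/(1+m)$. Thus the step and the peak belong entirely to the exchange--correlation potential
$v-\rho*|\cdot|^{-1}$.
\end{remark}

\subsection{Extension to fractional electron numbers}
In this subsection $V$ is a fixed admissible potential, and $h,H,E_1,E$ are defined from it as before.
We assume that $E<E_1<0$. Write $I=-E_1$ and $\cA=E_1-E$ for the ionization energy and the electron
affinity of the one-electron system, so that $0<\cA<I$ as in Remark \ref{examples}, and put
$\kappa=\sqrt{2I}$, $\kappa'=\sqrt{2\cA}$. By the HVZ theorem the essential spectrum of $H$ starts at
$E_1$. Hence $h$ and $H$ have positive normalized ground states $\varphi$ and $\psi$, to which Sections
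2.2 and 2.3 apply without change.

Following \cite{PPLB}, the system with $1+\eta$ electrons, $0<\eta<1$, is the mixture with density
$\rho_\eta=(1-\eta)\varphi^2+\eta\rho$. Its Hartree--exchange--correlation potential is
\[
v_\eta=\frac{\Delta\sqrt{\rho_\eta}}{2\sqrt{\rho_\eta}}-V-\cA.
\]
For at most one electron the corresponding potential is identically zero.

\begin{theorem}\label{jump}
For every $\eta\in(0,1)$ we have $v_\eta(x)\to0$ as $|x|\to\infty$. With
$w_\eta=(1-\eta)\varphi^2/\rho_\eta$,
\[
\lim_{\eta\downarrow0}\big\|v_\eta-(I-\cA)w_\eta-\tfrac12(\kappa-\kappa')^2w_\eta(1-w_\eta)
\big\|_{L^\infty(\R^3)}=0.
\]
If $r_\eta=\log(1/\eta)/(2(\kappa-\kappa'))$ and $\eps\in(0,1)$, then $v_\eta\to I-\cA$ uniformly on
$\{|x|\le(1-\eps)r_\eta\}$, and $v_\eta\to0$ uniformly on $\{|x|\ge(1+\eps)r_\eta\}$.
\end{theorem}
\begin{proof}
By O'Connor's bound \cite{OC,Ag}, $e^{\lambda|X|}\psi\in L^2(\R^6)$ for every $\lambda<\kappa'$. With
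Lemma \ref{lip} this gives $S(X)\le-(1-\eps)\kappa'|X|+C_\eps$. The proof of Proposition \ref{lower},
with $\varphi$ in place of $\varphi_b$, gives $S(x,0)\ge-(1+\eps)\kappa'|x|-C_\eps$. Hence, as
$|x|\to\infty$,
\[
\log\sqrt{\rho(x)}=-\kappa'|x|+o(|x|),\qquad \mu_x(\{|y|>\delta|x|\})\to0\quad\text{for every }\delta>0.
\]
The same two bounds verify \eqref{hyp} for $S$, with $\ell=|x|/16$, along every sequence with
$|x|\to\infty$, $|y|=o(|x|)$ and $\kappa'x/|x|\to p$. As in Step 2 of the proof of Theorem \ref{shape},
Lemmas \ref{diff} and \ref{cond} then show that
\begin{equation}\label{tail}
v(x)\to0,\qquad \nabla\log\sqrt{\rho(x)}=\langle\nabla_xS\rangle_x=-\kappa'\frac x{|x|}+o(1),
\qquad |x|\to\infty.
\end{equation}
Applying \eqref{two} with $f=\sqrt{\eta\rho}$ and $g=\sqrt{1-\eta}\,\varphi$, we get the identity
\[
v_\eta=(I-\cA)w_\eta+(1-w_\eta)v+\tfrac12w_\eta(1-w_\eta)\big|\nabla\log(\varphi/\sqrt\rho)\big|^2.
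\]
The functions $v$ and $|\nabla\log(\varphi/\sqrt\rho)|^2-(\kappa-\kappa')^2$ are bounded and do not
depend on $\eta$. They vanish at infinity by \eqref{tail} and Corollary \ref{onebody}. Since
$w_\eta\to1$ locally uniformly as $\eta\downarrow0$, the uniform limit follows. The remaining
statements follow from
\[
\log\frac{1-w_\eta(x)}{w_\eta(x)}=\log\frac\eta{1-\eta}+2(\kappa-\kappa')|x|+o(|x|),
\]
where the error term is locally bounded and independent of $\eta$.
\end{proof}

\end{document}
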